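\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}\newcommand{\cO}{\mathscr O}\newcommand{\cE}{\mathscr E}
\newcommand{\cB}{\mathscr B}\newcommand{\cK}{\mathscr K}\newcommand{\cC}{\mathscr C}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Base points of linear systems on hyperk\"ahler fourfolds of $K3^{[2]}$-type}
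\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective hyperk\"ahler fourfold of $K3^{[2]}$-type. Let $(\,,)$ be its Beauville--Bogomolov form, let $q(\alpha):=(\alpha,\alpha)$, and let $\rho(X)$ be the Picard number. A \emph{pair} $(X,L)$ consists of such an $X$ and a nef and big line bundle $L$. We always write $q(L)=2d$. Then $L$ has no higher cohomology and
\begin{equation}\label{rr}
h^0(L)=\binom{d+3}{2}.
\end{equation}
The Torelli Theorem says that the period point of $(X,L)$ determines the map given by $|L|$, and one would like to read that map off the period point. If $d=1$ the general pair is a double EPW-sextic. O'Grady's results on the image of their period map~\cite{ogper} rest on a description of $|L|$ at the general points of four Noether--Lefschetz divisors. For an arbitrary period point the first question is whether $|L|$ defines a morphism at all.

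For $K3$ surfaces the answer is Mayer's Theorem~\cite{mayer,sd}: a nef and big $H$ has base points if and only if $H\cdot f=1$ for some class $f$ of square zero. In particular $2H$ never has base points. In the present paper we prove an analogue in dimension four, for all degrees. We need a few definitions in order to state it.

\begin{dfn}\label{dfn:main}
Let $(X,L)$ be a pair.
\begin{enumerate}
\item[(1)] $(X,L)$ is \emph{unigonal} if there exists $f\in\NS(X)$ with $q(f)=0$ and $(L,f)=1$.
\item[(2)] $(X,L)$ is \emph{hyperelliptic} if $L=H-\delta$, where $H,\delta\in\NS(X)$ are orthogonal, $q(\delta)=-2$, $(\delta,H^2(X;\ZZ))=2\ZZ$, and one of the following holds:
\begin{enumerate}
\item[(2a)] $H=2B$ with $B\in\NS(X)$ and $q(B)=2$.
\item[(2b)] There exists $f\in\NS(X)$ with $q(f)=(f,\delta)=0$ and $(H,f)=2$.
\end{enumerate}
\item[(3)] $X$ is \emph{isotropic} if there exists a non-zero $\alpha\in\NS(X)_\QQ$ with $q(\alpha)\in\{0,-2\}$. Otherwise $X$ is \emph{anisotropic}.
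\end{enumerate}
\end{dfn}

The hyperelliptic pairs are modelled on Hilbert squares of hyperelliptic $K3$ surfaces. The isotropic fourfolds are the moduli spaces of stable objects on twisted $K3$ surfaces. Our main results are the following.

\begin{thm}\label{thm:main}
Let $(X,L)$ be a pair satisfying at least one of these conditions:
\begin{enumerate}
\item[(a)] $q(L)\le 8$ or $q(L)\ge 50$.
\item[(b)] $\rho(X)\notin\{2,3\}$.
\item[(c)] $X$ contains no Lagrangian plane.
\item[(d)] $X$ is isotropic.
\end{enumerate}
Then $|L|$ has a base point if and only if $(X,L)$ is unigonal or hyperelliptic. The same equivalence holds for all the remaining pairs, with the possible exception of finitely many period points.
\end{thm}

\begin{thm}\label{thm:double}
Let $(X,L)$ be any pair. Then $|kL|$ is base point free for all $k\ge 2$.
\end{thm}

We expect the finite set in \textbf{Theorem~\ref{thm:main}} to be empty, but we have not proved this. \textbf{Theorem~\ref{thm:double}} has no exceptions and it is optimal.

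In Case~(2b) the $(-2)$-class $f-\delta$ is orthogonal to $L$, so $L$ is not ample. For ample $L$ the list thus consists of the unigonal pairs and of Case~(2a), where $q(L)=6$. For $q(L)=2$ the theorem says, in the notation of~\cite{ogper}, that $|L|$ defines a morphism to $\PP^5$ exactly when the period point lies neither on ${\mathbb S}'_2$ nor on the locus of hyperelliptic quartics inside ${\mathbb S}_4$.

The closest earlier work is due to Rie\ss. In~\cite{riess1} she classified the nef and big line bundles with a fixed \emph{divisor}; this is the unigonal case. In~\cite{riess2} she treated the Hilbert square of a $K3$ surface of degree $2$ and Picard number one, found Example~(2a), and proved base point freeness for the \emph{general} polarized fourfold. Further results on general members of moduli spaces are in~\cite{deb,pil}. The multiple which general theory shows to be free, for every ample $L$, is $4L$, see~\cite{kaw}.

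Let us summarize the proof. Suppose that $X$ is a moduli space of objects $E$ on a twisted $K3$ surface. Then $L$ corresponds to a Mukai vector $w$, and each stable object $F$ of class $w$ gives a theta section of $L$, which vanishes where $\Hom(E,F)\ne0$. The use of such sections goes back to Raynaud~\cite{ray}, Faltings and Le Potier; in the hyperk\"ahler setting see~\cite{oginv}. In \textbf{Section~\ref{sec:theta}} we show that if $E$ is a base point, then the general $F$ carries a pencil of maps $F\to G$ whose cones deform $E$. There are two possibilities. If all the maps are injective we get a rational curve through $E$; a symplectic fourfold has too few of those to account for the variation of $c_2(F)$ in the Chow group. If some map is not injective, then $F$ has a subobject which nearly destabilizes it, and the Hodge Index Theorem leaves a short list of cases. The list is examined in \textbf{Section~\ref{sec:iso}}.

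\textbf{Section~\ref{sec:aniso}} deals with anisotropic fourfolds. Isotropic periods are dense in every curve of the period space, so an anisotropic pair with base points cannot be deformed together with a base point. For $d\le 4$ this contradicts a count of equations. For $d\ge5$ we bound the degrees of subvarieties of $X$ from below and apply Kawamata's criterion.

\section{Preliminaries}

\subsection{Lattices and periods}
We refer to~\cite{deb,markman} for the following facts. The Fujiki relation gives $\int\alpha^3\beta=3q(\alpha)(\alpha,\beta)$. The form identifies $H_2(X;\ZZ)$ with an index-$2$ overlattice of $H^2(X;\ZZ)$, and on the non-trivial coset $q$ takes values in $-\frac12+2\ZZ$.

Let $\widetilde H(X)$ be the unimodular overlattice of $H^2(X;\ZZ)\oplus\ZZ v$, where $q(v)=2$ and $v$ has type $(1,1)$. Let $N=N(X)$ be its lattice of integral $(1,1)$-classes. It is even, of signature $(2,\rho(X)-1)$, and $X$ is isotropic if and only if $N$ represents zero. By Meyer's Theorem this is the case if $\rho(X)\ge4$. Unigonal and hyperelliptic pairs are isotropic.

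\begin{lmm}\label{lmm:torelli}
Let $(X,L)$ be a pair. Let $L'$ be a class in the closed movable cone of a fourfold $X'$ of $K3^{[2]}$-type. Suppose that a Hodge isometry $H^2(X;\ZZ)\to H^2(X';\ZZ)$ sends $L$ to $L'$. Then some birational map $X\dashrightarrow X'$ sends $L$ to $L'$. If $L'$ is nef, then $|L|$ is free if and only if $|L'|$ is free.
\end{lmm}
\begin{proof}
The isometry preserves the positive cones, so it is a parallel transport operator~\cite[\S9]{markman}. By the Torelli Theorem it is induced by a birational map, up to the group generated by reflections in prime exceptional divisors. Each orbit of that group in the positive cone meets the closed movable cone once~\cite[\S6]{markman}. This proves the first statement. If $L$ and $L'$ are both nef, their pull-backs to a common resolution agree by the Negativity Lemma.
\end{proof}

\subsection{Stable objects}\label{subsec:stab}
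If $X$ is isotropic, then $\widetilde H(X)$ is Hodge isometric to the Mukai lattice of a projective twisted $K3$ surface $(S,\alpha)$, see~\cite[\S\S2,4]{huycub}. We will use the following results on the distinguished component of the space of stability conditions on $D^b(S,\alpha)$, see~\cite{bri,bm1,bm2}.
\begin{enumerate}
\item[(S1)] Suppose that $h,w\in N_\RR$ span a positive plane with the standard orientation, and that no $(-2)$-class is orthogonal to both. Then $(h+iw,\cdot)$ is the central charge of a stability condition $\sigma$.
\item[(S2)] Stability is open in families. The $\sigma$-stable objects of class $u$ form a smooth symplectic space $M(u)$ of finite type and of dimension $q(u)+2$, possibly empty. It is non-empty if $q(u)>0$ and $\sigma$ is generic for $u$. If it is non-empty and $q(u)\le 0$, then $u$ is primitive.
\item[(S3)] Let $u$ be primitive with $q(u)\ge-2$, and let $\sigma'$ be generic and close to $\sigma$. Then $M_{\sigma'}(u)$ is a projective symplectic manifold with a twisted universal family. Its points are $\sigma$-semistable, and it contains $M(u)$. If $q(u)=2$ it is of $K3^{[2]}$-type, and the Mukai map $\theta\colon u^\perp\to H^2(M_{\sigma'}(u);\ZZ)$ is a Hodge isometry. If moreover $(w,u)=0$, then one of $\pm\theta(w)$ is nef.
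\end{enumerate}
The \emph{factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors, counted with multiplicity.

\subsection{Zero-cycles}
Fix an $\alpha$-twisted vector bundle $V\neq0$. For $A\in D^b(S,\alpha)$ let
\[
c(A):=\ch_2(A\otimes V^\vee)\in\CH_0(S)_\QQ .
\]
This is additive in exact triangles. We say that a subset of $\CH_0(S)_\QQ$ has \emph{dimension at most $k$} if it is covered by countably many algebraic families of cycles, each with a base of dimension at most $k$. The lemma below is a form of Mumford's Theorem~\cite{mum}; for its use on moduli of sheaves compare~\cite{ogchow}.

\begin{lmm}\label{lmm:mumford}
Let $U\subset M(u)$ be open and non-empty. If $\{c(F)\mid F\in U\}$ has dimension at most $k$, then $k\ge q(u)+2$.
\end{lmm}
\begin{proof}
Replace $U$ by a connected \'etale chart carrying a universal family. A family of zero-cycles on $S$ induces a $2$-form on its base. For the family $c(F)$ this is a non-zero multiple of Mukai's symplectic form, by the computation with the Atiyah class in~\cite[Ch.~10]{hl}. Rational equivalence is a countable union of closed conditions. Hence there are a family $\{\gamma_t\}_{t\in T}$, with $T$ smooth and $\dim T\le k$, and a smooth variety $Z\to U\times T$ dominating $U$, along which $c(F)=\gamma_t$. By Mumford's Theorem the two induced forms agree on $Z$. One has generic rank $q(u)+2$, and the other has rank at most $k$.
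\end{proof}

\section{Theta divisors}\label{sec:theta}

Let $(X,L)$ be a pair with $X$ isotropic, and let $w\in N$ be the class of $L$. For $u\in N$ put
\[
r(u):=(v,u),\qquad m(u):=(w,u).
\]
Since $N$ has exactly two positive directions,
\begin{equation}\label{hodge}
q(u)\le \frac{r(u)^2}{2}+\frac{m(u)^2}{2d},
\end{equation}
and $q(u)<0$ if $u\ne 0$ and $r(u)=m(u)=0$. Throughout this section we assume:
\begin{equation}\label{star}
\text{no $u\in N$ with $q(u)=0$ has $(r(u),m(u))\in\{(0,1),(1,0),(1,1),(-1,1)\}$.}
\end{equation}
Our goal is the following result.

\begin{prp}\label{prp:theta}
If $X$ is isotropic and~\eqref{star} holds, then $|L|$ is base point free.
\end{prp}

\subsection{The stability condition}
Identify $\widetilde H(X)$ with the Mukai lattice of $(S,\alpha)$. The map which fixes $v$ and is $-1$ on $v^\perp$ is an integral Hodge isometry, so we may assume that $(v,w)$ has the standard orientation.

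Choose a very general $h\in w^\perp\subset N_\RR$, close to $v$ and with $(h,v)=2$. Let $r_h(u):=(h,u)$. Then $r_h(u)=0$ only if $u\in\QQ w$. As $h$ varies in a small compact neighborhood of $v$, the classes $u$ with
\begin{equation}\label{bounded}
q(u)\ge-2,\qquad 0\le m(u)\le 2d,\qquad |r_h(u)|\le2
\end{equation}
stay in a finite set. Thus we may assume that
\begin{equation}\label{close}
|r_h(u)-r(u)|<1/3\quad\text{for all $u$ satisfying~\eqref{bounded}.}
\end{equation}
By (S1) there is a stability condition $\sigma$ with central charge $r_h+im$. It is generic for $w$. Let $\cB$ be the heart consisting of the objects with phases in $(0,1]$. On $\cB$ we have $m\ge0$, with equality exactly for the objects of phase $1$. Stable objects of phase $1$ are simple in $\cB$.

Consider a semistable object of class $v$ and phase $0$. Its factors have $m=0$ and $0<r_h\le2$. By~\eqref{close} they have $r\ge0$, and these values add up to $2$. \emph{We fix one such factor $E$}, of class $e$. Thus
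\[
m(e)=0,\qquad 0<r_h(e)\le 2,\qquad 0\le r(e)\le2,\qquad q(e)\le2 .
\]
If $F$ is stable with phase in $(0,1)$, then $\Ext^i(E,F)=0$ for $i\ne0,1$, by comparison of phases and Serre duality. Moreover $\Ext^1(E,F)$ is dual to $\Hom(F,E[1])$.

\subsection{The pencil}
\begin{dfn}
Let $F$ be stable with phase in $(0,1)$. A \emph{pencil on $F$} consists of a non-split exact sequence
\begin{equation}\label{pencil}
0\longrightarrow F\overset{\phi_\infty}{\longrightarrow}G\overset{\epsilon}{\longrightarrow}E[1]\longrightarrow0
\end{equation}
in $\cB$ and a map $\phi_0\colon F\to G$ with $\epsilon\circ\phi_0\ne0$. For $t\in\CC$ we let $\phi_t:=\phi_0+t\phi_\infty$.
\end{dfn}

\begin{lmm}\label{lmm:petri}
Let $m(y)>0$ and let $M$ be a component of $M(y)$, its objects being taken in $\cB$. Suppose that $\Hom(E,F)$ and $\Hom(F,E[1])$ are non-zero for all $F\in M$. Then every $F$ in a dense open subset of $M$ carries a pencil.
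\end{lmm}
\begin{proof}
Take the open set on which $\dim\Hom(E,F)$ is minimal, and choose non-zero maps $a\colon E\to F$ and $b\colon F\to E[1]$. Locally on $M$ the complex $R\Hom(E,F)$ is given by a map of vector bundles of constant rank. Since $M$ is smooth, $a$ extends to every first order deformation of $F$. In other words $\xi\circ a=0$ for all $\xi\in\Ext^1(F,F)$. By Serre duality $a[1]\circ b\in\Ext^1(F,F)$ is orthogonal to every $\xi$, and hence it vanishes.

Let $G$ be the cone of $a$. We get~\eqref{pencil}, with extension class $a[1]\ne0$. Since $a[1]\circ b=0$, the map $b$ lifts to a map $\phi_0\colon F\to G$.
\end{proof}

\subsection{Pencils of injective maps}
\begin{lmm}\label{lmm:injective}
The classes $c(F)$ of the objects $F$ carrying a pencil with all $\phi_t$ injective form a set of dimension at most $1$.
\end{lmm}
\begin{proof}
Let $\Gamma\subset\CH_0(S)_\QQ$ be the $\QQ$-span of $c(E)$ and of the classes of the stable objects of square $-2$. Those objects are rigid, so $\Gamma$ is countable.

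We begin with a remark. Let $E'$ be semistable of class $e$ and phase $0$. Its factors have $m=0$ and $r\ge0$. By~\eqref{hodge} and~\eqref{star} a factor with $r\le1$ has square $-2$. At most one factor has $r=2$. It follows that
\begin{equation}\label{factors}
\text{if $c(E')=c(E)$, then $c(A)\in\Gamma$ for every factor $A$ of $E'$.}
\end{equation}

Now let $F$ be as in the statement. Define $\cE$ on $\PP^1\times S$ by the triangle
\[
\cE\longrightarrow\cO\boxtimes F\longrightarrow\cO(1)\boxtimes G .
\]
Let $p\colon\PP^1\times S\to S$ be the projection; then $Rp_*\cE(-2)=F[-1]$. The fiber $\cE_t[1]$ is the cokernel of $\phi_t$, an object of $\cB$ with $m=0$. Thus every $\cE_t$ is semistable of class $e$ and phase $0$. Since $\cE_\infty=E$, the general $\cE_t$ is stable.

Let $Y:=M_{\sigma'}(e)$ be as in (S3). It is symplectic of dimension at most $4$, and we get a morphism $g\colon\PP^1\to Y$ with $g(\infty)=[E]$. Let $\cE'$ be the pull-back of the universal family; the twist is trivial on $\PP^1$. All fibers of $\cE$ and of $\cE'$ have $c=c(E)$.

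The families $\cE$ and $\cE'$ are isomorphic away from a finite set $D\subset\PP^1$. For large $k$ the isomorphism extends to a map $\cE(-kD)\to\cE'$, whose cone $\cC$ is supported on $D\times S$. For large $j$ the object $\cC$ is a direct summand of $\cC\otimes^{L}\cO_{jD}$. Hence $Rp_*\cC$ lies in the thick subcategory generated by the factors of $\cE_t$ and $\cE'_t$ for $t\in D$. These factors are shifts of simple objects of $\cB$, so the $\cB$-cohomology objects of $Rp_*\cC$ are iterated extensions of their shifts. By~\eqref{factors} we get $c(Rp_*\cC)\in\Gamma$. Twisting either family by $\cO(1)$ changes the class of its direct image by $c(E)$. Therefore
\[
c(F)\equiv-c(Rp_*\cE')\pmod\Gamma .
\]
If $g$ is constant, then $c(F)\in\Gamma$. Otherwise $g$ factors through the normalization $\nu\colon\PP^1\to C$ of a rational curve $C\subset Y$ through $[E]$. Then, modulo $\Gamma$, the class $c(F)$ is an integer multiple of the class $c(C)$ obtained from $\nu$ in the same way.

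It remains to show that the classes $c(C)$ form a set of dimension at most $1$. The curves $C$ lie in countably many irreducible families. Let $T$ be one of dimension at least $2$, and let $P\subset Y$ be the variety which it sweeps out. The symplectic form vanishes on $P$, because all its points are rationally equivalent in $Y$. Thus $P$ is a surface. It is rational, because it has a $2$-dimensional family of rational curves. On a resolution $\widetilde P$ the universal family is untwisted. For $C$ in a dense open subset of $T$ the map $\nu$ lifts to $\widetilde P$, and $c(C)$ depends only on the class of $\nu_*\cO$ in the countable group $K_0(\widetilde P)$. We conclude by Noetherian induction on $T$.
\end{proof}

\subsection{Pencils with a non-injective member}
\begin{lmm}\label{lmm:kernel}
Suppose that $F$ carries a pencil, and that some $\phi_t$ has kernel $K\ne0$ and image $I$. Then $\Hom(I,E[1])\neq0$ and all factors of $I$ have $m>0$. Moreover there is a subobject $J\subset F$ such that
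\begin{equation}\label{kj}
[K]+[J]=[F]+[E]\ \text{ in the Grothendieck group},\qquad m(K)>0,\quad m(J)>0 .
\end{equation}
\end{lmm}
\begin{proof}
The object $F$ has no subobject of phase $1$, so $m(K)>0$. Neither has $G$, because such a subobject would split~\eqref{pencil}. Hence all factors of $I\subset G$ have $m>0$. Since $\epsilon\circ\phi_t\ne0$ and $E[1]$ is simple, $I$ surjects onto $E[1]$. Let $J:=I\cap\phi_\infty(F)$ be the kernel. Then $m(J)=m(I)>0$ and $[F]=[K]+[I]=[K]+[J]-[E]$.
\end{proof}

\begin{lmm}\label{lmm:numerical}
Let $u\in N$ with $|r(u)|\le1$ and $0<m(u)<2d$. Then $q(u)+2\le m(u)$, unless $d=3$ and $u=(w\pm v)/2$. In the latter case $q(u)+2=m(u)+1=4$.
\end{lmm}
\begin{proof}
Suppose that $q(u)+2>m(u)$. Let $u':=w-u$ and $s:=(u,u')=m(u)-q(u)\le1$. Then $q(u)=m(u)-s$ and $q(u')=m(u')-s$ are non-negative. If one of them vanishes, the corresponding class has $m=s=1$, against~\eqref{star}. So both are at least $2$.

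Put $r:=r(u)$. The projections of $u$ and $u'$ to $v^\perp$ lie in the same component of the positive cone. Their squares are at least $2-r^2/2$, and their product is $s+r^2/2$. The Hodge Index Theorem gives $1+r^2/2\ge2-r^2/2$. Hence $r=\pm1$ and equality holds throughout. Both projections are then equal to $w/2$ and have square $3/2$.
\end{proof}

The exception corresponds to varieties of lines on cubic fourfolds. The next claim takes care of it.

\begin{clm}\label{clm:cubic}
Suppose that $d=3$ and that $y:=(w-v)/2$ is integral. The set of $F\in M(y)$ with $\Hom(F,E[1])\ne0$ has dimension at most $3$.
\end{clm}
\begin{proof}
Otherwise it contains a component $M$ of the fourfold $M(y)$. Since $\chi(E,F)=r(e)/2\ge0$, we also have $\Hom(E,F)\ne0$ on $M$. By \textbf{Lemma~\ref{lmm:petri}} the general $F\in M$ carries a pencil.

Suppose that the pencil has a non-injective member, and let $u_i$ be the classes of the factors of $K\oplus J$. By~\eqref{kj} we have $\sum m(u_i)=3$, $m(u_i)\le2$, $\sum r_h(u_i)\le1$ and $\sum r(u_i)\le1$. Stability of $F$ gives $m(u_i)>0$ and $r_h(u_i)>-m(u_i)/3$. Thus~\eqref{close} applies and gives $r(u_i)\in\{0,1\}$. By \textbf{Lemma~\ref{lmm:numerical}} we get $\sum(q(u_i)+2)\le3$. By~\eqref{kj} the classes $c(F)$ obtained in this way form a set of dimension at most $3$. Together with \textbf{Lemma~\ref{lmm:injective}}, this contradicts \textbf{Lemma~\ref{lmm:mumford}}.
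\end{proof}

\begin{prp}\label{prp:vanishing}
For $F$ in a dense open subset of $M(w)$ we have $R\Hom(E,F)=0$.
\end{prp}
\begin{proof}
Suppose the contrary. Since $\chi(E,F)=0$, \textbf{Lemma~\ref{lmm:petri}} gives a non-empty open set of objects $F$ carrying a pencil. By \textbf{Lemmas~\ref{lmm:mumford}} and~\textbf{\ref{lmm:injective}} it suffices to prove the following: the classes $c(F)$ for which the pencil has a non-injective member form a set of dimension at most $2d+1$.

Let $K,I,J$ be as in \textbf{Lemma~\ref{lmm:kernel}}. Then $K$ and $J$ are proper subobjects of $F$, which is stable of phase $1/2$. So their factors have $r_h>0$, and these values add up to $r_h(e)\le2$. By~\eqref{close} the factors have $r\ge0$, and $r(K)+r(J)\le2$. If $r(K)=1$ let $K':=K$. Otherwise one of $K,J$ has $r=0$, and we call it $K'$.

The factors of $F/K'$ have $-2<r_h<0$, and hence $r\le0$. Let $u_i$ be the classes of the factors of $K'\oplus F/K'$. We have proved that $|r(u_i)|\le1$ and $m(u_i)<2d$. A factor with $m(u_i)=0$ can occur only if $K'=J$. In that case $r(u_i)=0$, so that $q(u_i)+2=0=m(u_i)$. Therefore \textbf{Lemma~\ref{lmm:numerical}} gives
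\[
\sum\bigl(q(u_i)+2\bigr)\le 1+\sum m(u_i)=2d+1,
\]
unless $d=3$ and two of the $u_i$ are of the form $(w\pm v)/2$. Since $c(F)$ is the sum of the classes of the factors, only this last case remains.

In that case $K'=K$, and $K$ and $I$ are stable of classes $(w+v)/2$ and $(w-v)/2$. Moreover $\Hom(I,E[1])\ne0$. By \textbf{Claim~\ref{clm:cubic}} the classes $c(K)+c(I)$ form a set of dimension at most $4+3=2d+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:theta}]
By (S3) and \textbf{Lemma~\ref{lmm:torelli}} we may assume that $X=M_{\sigma'}(v)$ and that $L$ is the nef class among $\pm\theta(w)$. Let $E_x$ be the object corresponding to $x\in X$. The space $M(w)$ is non-empty by (S2). Applying \textbf{Proposition~\ref{prp:vanishing}} to each factor of $E_x$ we find $F\in M(w)$ with $R\Hom(E_x,F)=0$.

The complexes $R\Hom(E_{x'},F)$, for $x'\in X$, form a twisted perfect complex of rank zero and amplitude $[0,1]$. Its determinant is an untwisted line bundle, of class $\pm\theta(w)$. Hence its degeneracy locus is a divisor in $|L|$, and this divisor does not contain $x$.
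\end{proof}

\section{Isotropic fourfolds}\label{sec:iso}

\begin{thm}\label{thm:iso}
Let $(X,L)$ be a pair with $X$ isotropic. Then $|L|$ has a base point if and only if $(X,L)$ is unigonal or hyperelliptic.
\end{thm}

For a $K3$ surface $S$ we write $H^2(S^{[2]};\ZZ)=H^2(S;\ZZ)\oplus\ZZ\delta$, where $2\delta$ is the class of the divisor of non-reduced subschemes. Recall Saint-Donat's Theorem~\cite{sd}. Let $H$ be free with $H^2\ge4$. If $H=2B$ with $B^2=2$, or if $H\cdot f=2$ for a class $f$ of square zero, then $|H|$ maps $S$ with degree $2$ onto a surface of minimal degree. Otherwise it maps $S$ birationally onto a surface with Du Val singularities.

\subsection{Proof that there are no other cases}
Suppose that $(X,L)$ is neither unigonal nor hyperelliptic. By \textbf{Proposition~\ref{prp:theta}} we may assume that~\eqref{star} fails for a class $u$ with $r(u)=\pm1$. Then $\delta:=2u\mp v$ lies in $\NS(X)$ and has square $-2$. It pairs evenly with $H^2(X;\ZZ)$, and $(L,\delta)\in\{0,2\}$. Its orthogonal complement is the $K3$ lattice. By surjectivity of the period map there are a $K3$ surface $S$, a nef and big $H$ on $S$, and a Hodge isometry $H^2(X;\ZZ)\to H^2(S^{[2]};\ZZ)$ which preserves $\delta$ and sends $L$ to $H$ or to $H-\delta$.

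By Mayer's Theorem $H$ is free on $S$, and hence it is free on $S^{[2]}$. In the first case we conclude by \textbf{Lemma~\ref{lmm:torelli}}.

In the second case $H^2=2d+2$, and $|H|$ maps $S$ birationally onto a Du Val surface $\overline S\subset\PP^{d+2}$. Let $Y$ be the normalization of the main component of the Hilbert square of $\overline S$. Each subscheme of length $2$ spans a line, so $Y$ maps to a Grassmannian. Let $A$ be the pull-back of the Pl\"ucker line bundle. The subschemes which meet $\operatorname{sing}\overline S$ form a set of dimension at most $2$. Hence the inverse of $S^{[2]}\dashrightarrow Y$ contracts no divisor.

The map from $S^{[2]}$ to the Grassmannian is given by $\bigwedge^2H^0(S,H)\subset H^0(H-\delta)$. The base locus of this system consists of the subschemes which are mapped to a point of $\overline S$, so it has dimension at most $2$. Thus $H-\delta$ is movable, and by \textbf{Lemma~\ref{lmm:torelli}} it corresponds to $L$ under a birational map, which is an isomorphism in codimension one. On a common resolution $\pi\colon W\to X$, $\pi'\colon W\to Y$ we get
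\[
\pi^*L=\pi'^*A+Z,
\]
with $Z$ effective and $\pi$-exceptional. Then $Z$ is $\pi'$-exceptional and $\pi'$-nef. By the Negativity Lemma $Z=0$, and hence $|L|$ is free.\qed

\subsection{Proof that unigonal and hyperelliptic pairs have base points}
Since $H^1(L)=0$, freeness is preserved by small deformations of $(X,L)$. So we may assume that $\NS(X)_\QQ$ is spanned by the classes occurring in the relevant item of \textbf{Definition~\ref{dfn:main}}.

Let $(X,L)$ be unigonal; compare~\cite{riess1}. Then $\NS(X)$ is a hyperbolic plane. Its orthogonal complement is the primitive cohomology of a $K3$ surface $(S,B)$ of degree $2$ and Picard number one. By \textbf{Lemma~\ref{lmm:torelli}}, $X$ is birational to the relative compactified Jacobian of degree one over $|B|\cong\PP^2$, and $L$ corresponds to $(d+1)f+\Theta$. Here $f$ is the pull-back of $\cO_{\PP^2}(1)$ and $\Theta$ is the relative theta divisor, so that $q(\Theta)=-2$ and $(f,\Theta)=1$. Since $h^0((d+1)f)=\binom{d+3}{2}$, Equation~\eqref{rr} shows that $\Theta$ is a fixed divisor.

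Let $(X,L)$ be hyperelliptic and not unigonal. As above it has the period of $(S^{[2]},H-\delta)$, with $H$ free on $S$. In Case~(2a) $\rho(S)=1$, so $H$ is ample. In Case~(2b) $\rho(S)=2$. If a $(-2)$-class $\gamma$ is orthogonal to $H$, then $H-(d+1)f=j\gamma$ with $j^2=d+1$ and $j\mid2$. Thus $d=3$ and $H$ is divisible by $2$, and we are reduced to Case~(2a).

Hence we may assume that $|H|$ gives a finite double cover $\varphi\colon S\to\Sigma$. The surface $\Sigma$ has minimal degree $d+1\geq2$. It is smooth, because the covering involution is antisymplectic. The base locus of $\bigwedge^2H^0(H)$ on $S^{[2]}$ is the surface of fibers of $\varphi$, a copy of $\Sigma$. The restriction of $H-\delta$ to it is $\det\varphi_*H=K_\Sigma(2)$, which is nef. So $H-\delta$ is nef. By~\eqref{rr} the system $\bigwedge^2H^0(H)$ is complete. Thus $|H-\delta|$ has base points, and so has $|L|$ by \textbf{Lemma~\ref{lmm:torelli}}.\qed

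\section{Anisotropic fourfolds}\label{sec:aniso}

\subsection{Isolated periods}
\begin{prp}\label{prp:isolated}
For each $d$, the pairs $(X,L)$ with $X$ anisotropic and $|L|$ not free have finitely many period points. If $d\le4$ there are no such pairs.
\end{prp}
\begin{proof}
Let $\DD$ be the period space of pairs of degree $2d$. It is quasi-projective, with one component for each of the finitely many orbits of vectors of square $2d$. By \textbf{Lemma~\ref{lmm:torelli}} the existence of a base point depends only on the period. Let $\BB\subset\DD$ be the corresponding subset.

A large multiple of $L$ is free and has no higher cohomology, so the small deformations of a pair are pairs. In the $24$-dimensional total space of the Kuranishi family of $(X,L)$, the base loci of the fibers form the zero set of $h^0(L)$ sections. Thus $\BB$ is a closed analytic subset. It is also constructible. Indeed all pairs fit into countably many algebraic families, so one of these families dominates any given irreducible subvariety of $\DD$ after restriction of its base, and Noetherian induction applies. Hence $\BB$ is Zariski closed.

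We claim that isotropic periods are dense in every analytic curve $C$ in the period domain. Near a smooth point of $C$ choose a real class $t_0\perp L$, with $q(t_0)=-2$, such that $t_0^\perp$ meets $C$ transversally. The lattice $L^\perp$ contains a hyperbolic plane, so rational points are dense in the real quadric $q=-2$. For a rational point $t$ close to $t_0$ the hyperplane $t^\perp$ still meets $C$, and it does so in an isotropic period.

The unigonal and hyperelliptic periods form a closed subset of $\DD$. By \textbf{Theorem~\ref{thm:iso}} its complement in $\BB$ contains no isotropic period. So that complement consists of isolated points of $\BB$, and it is finite.

Let $(X,L)$ correspond to such a point, with $d\le4$. Then $h^0(L)\le21$, so the relative base locus has dimension at least $3$. It is contained in the central fiber, and hence $|L|$ has a fixed divisor. By~\cite{riess1} this forces $\NS(X)$ to contain a non-zero class of square zero, a contradiction.
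\end{proof}

\subsection{Subvarieties of an anisotropic fourfold}
From now on $X$ is anisotropic, and hence $\rho(X)\le3$. We will apply the following result.

\begin{thm}[Kawamata, Theorem~4.1 of~\cite{kaw}]\label{thm:kaw}
Let $L$ be an ample Cartier divisor on a normal projective fourfold, and let $x$ be a smooth point. Suppose that $L^4>4^4$, and that $L^p\cdot W\ge4^p$ for every subvariety $W\ni x$ of dimension $p\in\{1,2,3\}$. Then $|K+L|$ is free at $x$.
\end{thm}

Let $\Lambda:=H_2(X;\ZZ)\cap\NS(X)_\QQ$. It is the orthogonal projection of $N$ to $v^\perp$. Since $X$ is anisotropic,
\begin{equation}\label{gap}
q(\beta)\ge3/2\quad\text{or}\quad q(\beta)\le-5/2\qquad\text{for all }0\ne\beta\in\Lambda .
\end{equation}
A \emph{wall} is the intersection of the positive cone of $\NS(X)_\RR$ with $\ell^\perp$, where $\ell\in\Lambda$ and $q(\ell)=-5/2$. There are no $(-2)$-classes. Hence the closed movable cone is the closed positive cone, and the ample cones of the birational models of $X$ are the chambers cut out by the walls~\cite[Thm.~5.1]{dm}. A birational contraction of $X$ is small. Its exceptional locus is a disjoint union of Lagrangian planes, its flops are Mukai flops, and a line in such a plane has square $-5/2$, see~\cite{ww,ht}.

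In particular a prime divisor $D$ has $q(D)\ge2$. So if $q(L)\ge10$, then
\begin{equation}\label{top}
L^4=3q(L)^2\ge300,\qquad L^3\cdot D=3q(L)(L,D)\ge150 .
\end{equation}
It remains to deal with curves and surfaces.

\begin{lmm}\label{lmm:disc}
Let $\mathsf B\in\Lambda\otimes\Lambda$ be a symmetric tensor of rank $k\ge1$, viewed as an endomorphism of $\NS(X)_\QQ$. Then $\mathsf B$ has $k$ non-zero eigenvalues. The absolute value of their product is at least $3/2$, $6$, $18$ for $k=1,2,3$ respectively.
\end{lmm}
\begin{proof}
Let $\Lambda'\subset\Lambda$ be the saturated sublattice spanning the image of $\mathsf B$. It is non-degenerate, and the product is a non-zero integer multiple of $\det\Lambda'$. For $k=1$ use~\eqref{gap}. For $k\ge2$ the inverse image $N'\subset N$ of $\Lambda'$ is even, indefinite and anisotropic, and $\det N'=2\det\Lambda'$.

If $k=2$, the ternary form $N'$ is anisotropic at two primes at least, and each of them divides $\frac12\det N'$.

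If $k=3$, then $N'$ has signature $(2,2)$ and is anisotropic at some prime $p$. So $\det N'$ is positive, divisible by $p^2$, and a square in $\QQ_p$. The only such numbers below $36$ are $4,9,16,25$. But if $\det N'$ is a perfect square, then $N'$ is similar to the norm form of an indefinite quaternion division algebra. It is then anisotropic at two primes, and $\det N'\ge36$.
\end{proof}

Let $\Sigma\subset X$ be an irreducible surface. Define a form $A$, a self-adjoint Hodge endomorphism $\mathsf A$ of $H^2(X;\QQ)$, and a number $\kappa$ by
\[
A(\alpha,\beta)=(\mathsf A\alpha,\beta):=\int_\Sigma\alpha\beta,\qquad \kappa:=\frac{L^2\cdot\Sigma}{q(L)}.
\]
By the Hodge Index Theorem on a resolution of $\Sigma$, the form $A$ has exactly one positive direction on $H^{1,1}(X;\RR)$.

\begin{lmm}\label{lmm:transc}
If $\kappa<2$, then $\mathsf A=\phi\cdot\mathrm{Id}+\mathsf B$, where $\phi\in\{0,1\}$, $\phi\le\kappa$, and $\mathsf B\in\Lambda\otimes\Lambda$ is non-zero.
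\end{lmm}
\begin{proof}
Let $T$ be the transcendental lattice and let $\phi:=\mathsf A|_{T_\QQ}$. We claim that the eigenvalues of $\phi$ lie in $[0,\kappa]$.

Let $t\in T^{1,1}_\RR$ be an eigenvector with eigenvalue $\lambda$, scaled so that $q(t)=-q(L)$. It is $A$-orthogonal to an ample class, so $A(t,t)\le0$, and hence $\lambda\ge0$. The class $L+t$ lies in the closed positive cone and is non-negative on all curves. So it is a limit of K\"ahler classes~\cite{huykah}, and $A(L+t,L+t)\ge0$. This gives $\lambda\le\kappa$.

The eigenvalue $\lambda$ on the symplectic form $\eta$ is non-negative because $\int_\Sigma\eta\bar\eta\ge0$. Let $\omega$ be a Ricci-flat K\"ahler form, and scale $\eta$ so that $q(\operatorname{Re}\eta)=q(\omega)$. Then $\operatorname{Re}\eta$ is a K\"ahler form for the same metric and another complex structure. Wirtinger's inequality gives $\lambda q(\omega)\le\int_\Sigma\omega^2$. Letting the class of $\omega$ tend to $L$ proves the claim.

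The Hodge endomorphisms of $T_\QQ$ form a field, and $\eta,\bar\eta$ have the same eigenvalue. So the characteristic polynomial of $\phi$ is $\mu^j$, with $\mu$ monic irreducible and $j\ge2$. Since $\mathsf A$ maps $H^2(X;\ZZ)$ into $H_2(X;\ZZ)$, the group $\phi(T)$ lies in an overlattice of $T$ of index at most $2$. Hence $2\mu^j$ is integral, and by Gauss' Lemma so is $\mu$. An algebraic integer with all conjugates in $[0,2)$ is $0$ or $1$, as one sees from the norm of $\phi-1$.

Now $\mathsf B:=\mathsf A-\phi\cdot\mathrm{Id}$ defines an integral form on $H^2(X;\ZZ)/T$, whose dual is $\Lambda$. Lastly $\mathsf A\ne0$. Also $\mathsf A\neq\mathrm{Id}$, because $c_2(X)\cdot\Sigma=\frac65\Tr\mathsf A$ by~\cite{ognum} and $b_2(X)=23$.
\end{proof}

\subsection{Fourfolds without planes}
\begin{prp}\label{prp:noplanes}
Suppose that $X$ is anisotropic and contains no Lagrangian plane, and that $q(L)\ge10$. Then $|L|$ is base point free.
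\end{prp}
\begin{proof}
There are no walls. So the nef cone and the Mori cone both equal the closed positive cone $\cC$, and $L$ is ample. By~\eqref{gap} a non-zero $\beta\in\Lambda\cap\cC$ has $(L,\beta)^2\ge15$, and hence $(L,\beta)\ge4$. By~\eqref{top} and \textbf{Theorem~\ref{thm:kaw}} it suffices to exclude a surface with $L^2\cdot\Sigma\le15$. For such a surface $\kappa\le3/2$.

The eigenvalues of $\mathsf A$ on $\NS(X)_\RR$ lie in $[0,\kappa]$. In fact $\mathsf A\cC\subset\cC$. For $\varepsilon>0$ the operator $\mathsf A+\varepsilon L\otimes L$ has a Perron--Frobenius eigenvector in the interior of $\cC$. Hence it is diagonalizable in an orthogonal basis, and its largest eigenvalue is at most its Rayleigh quotient at $L$. Letting $\varepsilon\to0$ we see that the eigenvalues of $\mathsf A$ are real and at most $\kappa$. An eigenvector $n$ with negative eigenvalue would lie outside $\pm\cC$, so that $A(n,n)>0$. It would be $A$-orthogonal to an ample class in $n^\perp$, and this is impossible.

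Let $\phi,\mathsf B$ be as in \textbf{Lemma~\ref{lmm:transc}}. The eigenvalues of $\mathsf B$ lie in $[-\phi,\frac32-\phi]$. By \textbf{Lemma~\ref{lmm:disc}} we get that $\phi=0$ and that $\mathsf B$ has rank one. So $\mathsf A$ is a positive integer multiple of $\beta\otimes\beta$ with $\beta\in\Lambda\cap\cC$. Then $L^2\cdot\Sigma\ge(L,\beta)^2\ge16$, a contradiction.
\end{proof}

\subsection{Fourfolds with planes}
View the projectivized positive cone as a hyperbolic space of dimension at most $2$. If $\ell,\ell'$ define distinct walls, then $(\ell,\ell')\in\frac12+\ZZ$. Applying~\eqref{gap} to $\ell\pm\ell'$ we find two possibilities. Either $|(\ell,\ell')|=1/2$ and the walls cross, or $|(\ell,\ell')|\ge7/2$ and their distance is at least $\Delta$, where $\cosh\Delta=7/5$. Three walls cannot cross pairwise, because the three classes would span a negative definite lattice of rank $3$.

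\begin{lmm}\label{lmm:chambers}
Let $\cK$ be a convex subcone of the positive cone which contains $L$. Suppose that any two walls meeting $\cK$ cross. Then there are at most two such walls, they support faces of the nef cone of $X$, and the corresponding planes are pairwise disjoint. Every class in $\cK$ becomes nef after flopping those planes on which it is negative.
\end{lmm}
\begin{proof}
If no wall meets $\cK$ there is nothing to prove. If there is one, let $z$ be a rational point on it which is close to $\cK$. If there are two, let $z$ span their intersection. In both cases $z$ and $\cK$ lie strictly on the same side of every other wall. In the second case this holds because otherwise that wall would cross both given walls.

So $z$ is nef on $X$, and $\cK$ is covered by the closed chambers around $z$. These are the nef cones of the flops of the contraction defined by $z$, whose exceptional locus is a disjoint union of planes.
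\end{proof}

Write $q:=q(L)$, and let $|\cdot|$ be the Euclidean norm defined by minus the quadratic form on $L^\perp\subset\NS(X)_\RR$. Let
\[
R:=\sqrt{q/6},\qquad \cK_0:=\RR_{>0}\cdot\{L+y\mid y\in L^\perp,\ |y|<R\}.
\]
This is an open hyperbolic ball of radius $\Delta/2$, so \textbf{Lemma~\ref{lmm:chambers}} applies to it. Let $P\subset X$ be the resulting disjoint union of planes, and let $\ell_i$ be the classes of its lines; there are at most two. The stable base locus of a rational class in $\cK_0$ is contained in $P$.

\begin{lmm}\label{lmm:degrees}
An irreducible curve $C\not\subset P$ has $(L\cdot C)^2\ge q/2$. An irreducible surface $\Sigma\not\subset P$ has $L^2\cdot\Sigma>3q/10$.
\end{lmm}
\begin{proof}
Let $0\ne\beta\in\Lambda$ be non-negative on $\cK_0$. Write $\beta=(a/q)L+b$ with $b\in L^\perp$. Then $R|b|\le a$, that is $5a^2\ge-q\cdot q(\beta)$. We also have $a^2\ge q\cdot q(\beta)$. By~\eqref{gap} we get
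\begin{equation}\label{dual}
(L,\beta)^2\ge q/2 .
\end{equation}
This proves the statement on curves. Since $L$ is semiample it also gives $a:=L^2\cdot\Sigma>0$.

Suppose that $\kappa=a/q\le3/10$. By \textbf{Lemma~\ref{lmm:transc}} we have $\mathsf A\in\Lambda\otimes\Lambda$. The class $\beta:=\mathsf AL=\kappa L+b$ is non-negative on $\cK_0$, so $|b|\le a/R$. By the Hodge Index Theorem
\[
Q(y):=(\beta,y)^2/a-A(y,y)
\]
is a positive semidefinite form on $\NS(X)_\RR$, with $L$ in its kernel. If $n\in L^\perp$ is a unit vector and $L+Rn$ is nef on $\Sigma$, then
\begin{equation}\label{qbound}
Q(n)\le\frac{(a+R(b,n))^2}{aR^2}\le24\kappa .
\end{equation}
Notice that $L+Rn$ is nef on $\Sigma$ as soon as $(n,\ell_i)\ge0$ for each $\ell_i$ which is proportional to the class of a curve in $\Sigma$. We distinguish three cases according to the rank of $\mathsf A$.

\emph{Rank one.} Then $\mathsf A$ is a positive integer multiple of $\beta_0\otimes\beta_0$, where $\beta_0\in\Lambda$ is a positive multiple of $\beta$. By~\eqref{dual} we get $\kappa\ge1/2$, a contradiction.

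\emph{Rank two.} The kernel of $\mathsf A$ on $\NS(X)_\RR$ is numerically trivial on $\Sigma$. If $\Sigma$ contained curves proportional to two distinct classes $\ell_1,\ell_2$, this kernel would be spanned by the class $z$ in the proof of \textbf{Lemma~\ref{lmm:chambers}}, and we would get $\Sigma\subset P$. So for every unit vector $n$ one of $L\pm Rn$ is nef on $\Sigma$.

Write $Q(y)=(\gamma,y)^2$ with $\gamma\in L^\perp$. Let $n:=\gamma/|\gamma|$ and $t:=R|(b,n)|/a\in[0,1]$. By~\eqref{qbound} we have $|\gamma|^2\le6\kappa(1+t)^2$. The component $b'$ of $b$ orthogonal to $\gamma$ satisfies $|b'|^2\le6(1-t^2)a\kappa$. The product of the non-zero eigenvalues of $\mathsf A=\beta\otimes\beta/a-\gamma\otimes\gamma$ therefore has absolute value
\[
|\gamma|^2\cdot\bigl|\,|b'|^2/a-\kappa\bigr|\le6\kappa^2(1+t)^2\max(1,5-6t^2)\le48\kappa^2<6 .
\]
This contradicts \textbf{Lemma~\ref{lmm:disc}}.

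\emph{Rank three.} The inequalities $(n,\ell_i)\ge0$ define a sector in the plane $L^\perp$. Its angle is at least $\arccos(1/5)$, because the projections of the $\ell_i$ to $L^\perp$ have squares at most $-5/2$ and product at most $1/2$. Choose two unit vectors in the sector which form exactly that angle. By~\eqref{qbound} and Hadamard's inequality
\[
|\det(\mathsf A|_{\NS})|=\kappa\det(Q|_{L^\perp})\le\kappa\,(24\kappa)^2\cdot\tfrac{25}{24}=600\kappa^3<18 .
\]
Again this contradicts \textbf{Lemma~\ref{lmm:disc}}.
\end{proof}

\begin{lmm}\label{lmm:lift}
Suppose that $q\ge40$. Let $\ell$ be one of the $\ell_i$, with $\mu:=(L,\ell)\le3$. Let $P_\ell\subset P$ be the union of the planes whose lines have class $\ell$. Then $H^0(X,L)\to H^0(P_\ell,L)$ is surjective. In particular $|L|$ has no base point on $P_\ell$.
\end{lmm}
\begin{proof}
Let $s:=\sqrt{2/5}$, $n:=s\ell$ and $\tau:=\tanh\Delta=\sqrt{24}/7$. Then $q(n)=-1$, and
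\[
L=\lambda e-\mu s\,n,\qquad e\perp n,\quad q(e)=1,\quad\lambda=\sqrt{q+\mu^2s^2}.
\]
Let $\cK$ be the cone over $\{e+tn\mid |t|<\tau\}$. We check the hypothesis of \textbf{Lemma~\ref{lmm:chambers}}. Another wall $\ell'^\perp$ which meets $\cK$ is at distance less than $\Delta$ from $\ell^\perp$, so it crosses $\ell^\perp$. Thus $s\ell'=xe\pm\frac15n+y$, where $y\perp e,n$ and $|x|<1/5$; hence $|q(y)|<1$. Two such classes have $|(s\ell',s\ell'')|<27/25<7/5$, so their walls would cross as well.

For $\mu\le3$ we have $\frac{24}{49}(100+\mu^2)>(\mu+4)^2$, and hence $\lambda\tau>(\mu+4)s$. So we may write $L=D_1+D_2$ with rational classes
\[
D_1=xe+2sn\in\cK,\qquad D_2=(\lambda-x)e-(\mu+2)sn\in\cK .
\]
We have $(D_1,\ell)=-2$ and $(D_2,\ell)>0$.

Let $\pi\colon\widetilde X\to X$ be the blow-up of $P_\ell$, with exceptional divisor $Z$; then $K_{\widetilde X}=Z$. The pull-back of $D_1$ from the flop of $P_\ell$ is $\pi^*D_1-2Z$. By \textbf{Lemma~\ref{lmm:chambers}} the stable base loci of $\pi^*D_1-2Z$ and of $\pi^*D_2$ lie in planes which are disjoint from $Z$. Hence $\pi^*L-2Z$ is big, and its asymptotic multiplier ideal $\mathscr J$ is trivial near $Z$. Nadel's Vanishing Theorem~\cite[Thm.~11.2.12]{laz} gives $H^1(\widetilde X,\mathscr J\otimes\cO(\pi^*L-Z))=0$. So every section of $\pi^*L|_Z$ extends to $\widetilde X$.
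\end{proof}

\begin{prp}\label{prp:planes}
Let $X$ be anisotropic. Suppose that $q(L)\ge50$, or that $L=2L_0$ with $q(L_0)\ge10$. Then $|L|$ is base point free.
\end{prp}
\begin{proof}
By \textbf{Lemma~\ref{lmm:lift}} it suffices to consider a point $x$ which lies on no plane of $P$ whose lines have degree at most $3$. Curves and surfaces through $x$ which lie in $P$ have degree at least $4$ and $16$ respectively. By \textbf{Lemma~\ref{lmm:degrees}} the same holds for the others. In the case $L=2L_0$ we apply that lemma to $L_0$, which has the same $P$, and get $L_0^2\cdot\Sigma\ge4$.

Let $X\to\overline X$ be the contraction defined by $L$. It is an isomorphism near $x$, the canonical class of $\overline X$ is trivial, and $L$ descends to an ample Cartier divisor. By~\eqref{top} we may apply \textbf{Theorem~\ref{thm:kaw}} to $\overline X$.
\end{proof}

\subsection{Proofs of the main results}
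\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is isotropic, and in particular if $\rho(X)\ge4$, the statement is \textbf{Theorem~\ref{thm:iso}}. If $X$ is anisotropic the pair is neither unigonal nor hyperelliptic, so we must show that $|L|$ is free. For $q(L)\le8$ this is \textbf{Proposition~\ref{prp:isolated}}, and for $q(L)\ge50$ it is \textbf{Proposition~\ref{prp:planes}}. If $q(L)\ge10$ and $X$ contains no plane, in particular if $\rho(X)=1$, it is \textbf{Proposition~\ref{prp:noplanes}}. The remaining pairs have $10\le q(L)\le48$, and the last clause follows from \textbf{Proposition~\ref{prp:isolated}}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $k\ge2$. The pair $(X,kL)$ is not unigonal. It is not hyperelliptic either, because $(kL,\delta)$ is divisible by $2k$ and so is not $2$. By \textbf{Theorem~\ref{thm:iso}} we may assume that $X$ is anisotropic. If $q(L)\le8$, then $|L|$ itself is free by \textbf{Proposition~\ref{prp:isolated}}. If $q(L)\ge10$, then \textbf{Proposition~\ref{prp:planes}} applies to $kL$.
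\end{proof}

\end{document}
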